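\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Homogeneous Euler flows of small nonnegative degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shvydkoy conjectured that a steady $C^1$ Euler flow on
$\R^3\setminus\{0\}$ which is homogeneous of degree $s<1$ is
irrotational. We consider nonnegative degrees.

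Using a minimum principle for the pressure, we show, without any
symmetry assumption, that a flow of degree zero is constant if it is
real analytic or has no stagnation point. We also classify the
axisymmetric flows of degree $0<s<2$, with or without swirl: except
for a linear strain, they do not depend on the axial coordinate. In
particular, the conjecture holds for axisymmetric flows of degree
$0<s<1$.
\end{abstract}

\maketitle

\section{Introduction}

Homogeneous solutions are the natural models for a steady flow near an
isolated singularity and near infinity. They are governed by equations
on the unit sphere, and the topology of $S^2$ tends to make them rigid.
For viscous flows this is expressed by \v{S}ver\'ak's theorem
\cite{sverak}: the Landau jets are the only nonzero smooth solutions of
degree $-1$ on $\R^3\setminus\{0\}$. The Euler equations admit
homogeneous solutions of any degree $s$. The planar case is treated in
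\cite{luo}, and the study of the spatial case was begun by Shvydkoy
\cite{shvydkoy}, who writes $\alpha=-s$.

Shvydkoy conjectured that the only $C^1$ solutions of degree $s<1$ are
the irrotational ones, which occur for integer $s\neq-1$. For $s>0$ he
also predicted that the maximal smoothness of solutions behaves like
$C^s$. He excluded the degree $-1$ (see \cite{binz} for weak solutions),
and proved the conjecture for axisymmetric $C^2$ flows of degree
$-2\le s\le0$. Abe \cite{abe} then constructed rotational axisymmetric
$C^1$ flows for $s<-2$, so that the conjecture fails in this range, and
for $s>2$.

Less is known for $0\le s<2$. A $C^2$ flow of degree zero is constant if
it is axisymmetric or has constant Bernoulli function \cite{shvydkoy}.
For $0<s<2$ there is no rotational axisymmetric flow which has no swirl
and is of class $C^2$ \cite[Thm.\ 1.4]{abe}. The second derivative is a
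real restriction here, since $C^1$ flows with and without swirl do exist
for $1<s<2$.

We first consider conical flows, that is, flows of degree zero. Away
from the rays on which such a flow is radial, its pressure solves a
linear elliptic equation without a zero order term. This is the
analogue of the maximum principles for the pressure of planar steady and
self--similar gas flows \cite{serre}. If the pressure is minimal on a
ray where the flow is radial and nonzero, we show that the ray is an
isotropic sink or source, and that vorticity would grow without bound on
approaching it. We conclude that a conical $C^1$ flow is constant if it
has no zeros, if it is radial on only finitely many rays, or if it is
real analytic. No symmetry is assumed. The first of these statements is
in the spirit of the planar Liouville theorem of Hamel and Nadirashvili
\cite{hamel}.

For positive degree we assume axial symmetry and allow swirl. The flow
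is then described by an ordinary differential equation with a singular
nonlinearity. Local regularity arguments leave one case, that of a
single cell joining a source on one half of the axis to a sink on the
other. We exclude it by a convexity property of two powers of the stream
function. As a result, an axisymmetric $C^1$ flow of degree $0<s<2$ is
either independent of the axial coordinate or a linear strain. This
proves the conjecture for axisymmetric flows of degree $0<s<1$, and
shows that $C^s$ is the exact smoothness of all nonzero axisymmetric
flows of degree $1<s<2$. The bound $s<2$ is sharp.

We do not settle the conjecture for $0\le s<1$ in full. Two cases are
left: flows of degree $0<s<1$ without axial symmetry, and non--analytic
conical flows with the degenerate kind of stagnation described in
Proposition \ref{p:accumulate}.

\section{Homogeneous flows and their vorticity}

We fix our notation and recall two standard facts. Since we only assume
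one derivative, we indicate why they hold in this class. We write
$(\rho,\varphi,z)$ for cylindrical coordinates and
$e_\rho,e_\varphi,e_z$ for the corresponding frame.

\begin{definition}
A \emph{homogeneous flow of degree $s$} is a vector field
$u\in C^1(\R^3\setminus\{0\},\R^3)$ with $u(\lambda x)=\lambda^su(x)$
for all $\lambda>0$, such that
\begin{equation}\label{eq:euler}
(u\cdot\nabla)u+\nabla p=0,\qquad \dive u=0
\end{equation}
for some $p\in C^1(\R^3\setminus\{0\})$. We call $u$ \emph{conical} if
$s=0$, and \emph{axisymmetric} if $u$ commutes with the rotations about
the $z$--axis.
\end{definition}

The gradient of $p$ is homogeneous of degree $2s-1$. If $s\neq0$, we may
and will assume that $p$ is homogeneous of degree $2s$. If $s=0$, then
\begin{equation}\label{eq:log}
p(x)=c\log|x|+P(x/|x|)
\end{equation}
with $c\in\R$ and $P\in C^1(S^2)$. Note that $-u$ is a homogeneous flow
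with the same pressure as $u$.

\begin{examples}\label{ex:flows}
\begin{enumerate}
\item If $\curl u=0$, the components of $u$ are homogeneous harmonic
functions on $\R^3\setminus\{0\}$. Thus, for $s\ge0$ and $u\neq0$, the
degree is an integer and $u$ is a polynomial. For $s=1$ the axisymmetric
ones are the multiples of the \emph{linear strain}
$\rho e_\rho-2ze_z$.

\item For $s>0$ and $\beta,\gamma\in\R$, the \emph{columnar flow}
\[
u=\rho^s(\beta e_z+\gamma e_\varphi),\qquad
p=\frac{\gamma^2}{2s}\rho^{2s},
\]
solves \eqref{eq:euler} off the axis. If $u\neq0$, it is $C^1$ on
$\R^3\setminus\{0\}$ exactly when $s>1$, or $s=1$ and $\beta=0$.

\item The field $u=-2\rho z\,e_\rho+2z^2e_z$ with $p=-2z^4$ is a smooth
rotational axisymmetric flow of degree $2$. It is not columnar.

\item For a smooth positive periodic function $h$, the shear flow
$u=h(\varphi)e_z$ has degree zero and no zeros, see \cite{shvydkoy}. It
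is smooth off the axis, but discontinuous on it unless $h$ is constant.
\end{enumerate}
\end{examples}

\begin{lemma}\label{l:basic}
Let $(u,p)$ be a $C^1$ solution of \eqref{eq:euler} and let
$\Omega=\curl u$.
\begin{enumerate}
\item In the sense of distributions, $\Delta p=-\tr (Du)^2$.
\item Along every integral curve of $u$, the vorticity is differentiable
and its derivative is $(Du)\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $\dive((u\cdot\nabla)u)=\tr(Du)^2$ holds for smooth
divergence free fields. It extends to $C^1$ fields by mollification,
which gives (1).

Let $\Phi_t$ be the local flow of $u$. For a fixed tangent vector $X$,
equation \eqref{eq:euler} yields
\[
\frac{d}{dt}\langle u\circ\Phi_t,d\Phi_tX\rangle
=d\big((\tfrac12|u|^2-p)\circ\Phi_t\big)(X)\,.
\]
Hence $\Phi_t$ preserves the circulation of $u$ along closed $C^1$
curves. By Stokes' theorem it preserves the flux of $\Omega$ through
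$C^1$ discs. Since it also preserves volume, we obtain Cauchy's formula
$\Omega\circ\Phi_t=d\Phi_t\,\Omega$. Differentiating in $t$ gives (2).
\end{proof}

\section{The pressure of a conical flow}

In this section $u$ is a conical flow. We locate the minimum of its
pressure, and show that a nonconstant flow has to stagnate there in a
degenerate way.

From now on, $\nabla$ and $\Delta$ refer to the unit sphere in this
section. As in \cite{sverak}, \cite{shvydkoy}, we decompose
\[
u(\xi)=v(\xi)+f(\xi)\,\xi,\qquad \xi\in S^2,
\]
where $v$ is tangent to $S^2$. Define an endomorphism field of $TS^2$ by
\[
M=\nabla v+f\id\,.
\]
The derivative of $u$ at $\xi$ is then given by
\begin{equation}\label{eq:Du}
Du\,\xi=0,\qquad
Du\,X=MX+\langle\nabla f-v,X\rangle\,\xi
\quad\text{for } X\in T_\xi S^2\,.
\end{equation}
With \eqref{eq:log}, the Euler equations become $\tr M=0$,
$Mv=-\nabla P$ and $df(v)=|v|^2-c$. Every vector field on $S^2$ has a
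zero, so that $c=0$. Therefore
\begin{equation}\label{eq:sphere}
\tr M=0,\qquad Mv=-\nabla P,\qquad df(v)=|v|^2\,.
\end{equation}
By \eqref{eq:Du} and \eqref{eq:sphere} we have $Du\,v=-\nabla P$. Hence
the Bernoulli function
\[
H=|u|^2+2P
\]
is constant along the orbits of $v$. Moreover, $M^2=-(\det M)\id$, since
$M$ is trace free and acts on a plane.

\begin{lemma}\label{l:min}
The pressure satisfies
\begin{equation}\label{eq:laplace}
\Delta P=2\det M\,,
\end{equation}
and it attains its minimum at a zero of $v$.
\end{lemma}

\begin{proof}
By \eqref{eq:Du} we have $\tr(Du)^2=\tr M^2=-2\det M$ on $S^2$, and
Lemma \ref{l:basic} gives \eqref{eq:laplace}. The right hand side is
continuous, so that $P\in W^{2,q}(S^2)$ for all finite $q$.

Let $J$ denote the rotation by $\pi/2$ in $TS^2$. By \eqref{eq:sphere},
\[
|v|^2\det M=\langle JMv,MJv\rangle=\langle\nabla P,JMJv\rangle\,.
\]
Thus, on the open set where $v\neq0$, the pressure solves
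\[
\Delta P-\frac{2}{|v|^2}\langle JMJv,\nabla P\rangle=0\,,
\]
and the coefficients of this equation are continuous. For such an
equation, a $W^{2,2}_{\rm loc}$ solution on a connected open set which
attains its minimum is constant \cite[Thm.\ 9.6]{GT}. So if $P$ attains
its minimum in a component of $\{v\neq0\}$, it is constant on the closure
of this component. The component is not all of $S^2$, and its boundary
consists of zeros of $v$.
\end{proof}

The next result deals with a minimum at which the flow does not
stagnate.

\begin{prop}\label{p:sink}
Assume that $P$ attains its minimum at a point $\xi_0$ with $v(\xi_0)=0$
and $f(\xi_0)\neq0$. Then $u$ is constant.
\end{prop}

\begin{proof}
Replacing $u$ by $-u$, we may assume that $f_0=f(\xi_0)>0$. Since $M$ is
continuous and $v(\xi_0)=0$, the field $\nabla P=-Mv$ is differentiable
at $\xi_0$, with derivative
\[
-M(M-f_0\id)=(\det M)\id+f_0M\,.
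\]
This is the Hessian of $P$ at a minimum, so it is symmetric and
nonnegative. Symmetry shows that $M$ is symmetric at $\xi_0$. Taking the
trace gives $\det M\ge0$. A symmetric trace free endomorphism with
nonnegative determinant vanishes, hence $M=0$ at $\xi_0$.

It follows that $\nabla v=-f_0\id$ at $\xi_0$, so $\xi_0$ is an
attracting zero of $v$. Its basin $\mathcal U\subset S^2$ is open,
connected, and invariant under the flow of $v$ in both time directions.

We claim that $\Omega=0$ on $\mathcal U$. Let $\xi(t)$ be an orbit of
$v$ in $\mathcal U$, and let $r(t)>0$ solve $\dot r=f(\xi)r$. The curve
$r\xi$ has velocity $ru$, so it is a reparametrized integral curve of
$u$. Both $\Omega$ and $Du$ are homogeneous of degree $-1$, and
Lemma \ref{l:basic} gives
\begin{equation}\label{eq:transport}
\frac{d}{dt}\Omega(\xi(t))=(Du+f\id)\,\Omega(\xi(t))\,,
\end{equation}
where the coefficients are evaluated at $\xi(t)$. As $t\to\infty$ they
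converge to $N+f_0\id$, with $N=Du(\xi_0)$. Since $M(\xi_0)=0$, equation
\eqref{eq:Du} shows that $N^2=0$. Choose an inner product on $\R^3$ in
which the operator norm of $N$ is less than $f_0/2$. In this inner
product every nonzero solution of \eqref{eq:transport} grows
exponentially for large $t$. But $\Omega$ is bounded on $S^2$, and the
claim follows.

On the cone over $\mathcal U$ the field $u$ is therefore harmonic, and
$Du$ is symmetric. In particular $\det M\le0$ on $\mathcal U$, so that
$P$ is superharmonic there by \eqref{eq:laplace}. As $P$ attains its
minimum in $\mathcal U$, it is constant on $\mathcal U$. Hence $M=0$ on
$\mathcal U$. Now $Du$ is symmetric and nilpotent, so $Du=0$, and $u$
equals the constant field $u_0=f_0\xi_0$ on $\mathcal U$.

Let $v_0$ be the tangential part of $u_0$. A complete orbit of $v$
through a point of $\mathcal U$ stays in $\mathcal U$, and so it is a
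complete orbit of $v_0$. Every orbit of $v_0$ in
$S^2\setminus\{-\xi_0\}$ converges to $\xi_0$ and thus meets
$\mathcal U$. Therefore $\mathcal U\supset S^2\setminus\{-\xi_0\}$, and
$u=u_0$ everywhere.
\end{proof}

It remains to examine a minimum at a zero of $u$. In the plane this is
the center of a vortex. A conical flow cannot circle around such a
point, because $f$ increases along the orbits of $v$.

\begin{prop}\label{p:accumulate}
Let $u$ be a nonconstant conical flow.
\begin{enumerate}
\item The pressure attains its minimum at a zero of $u$.
\item There is a sequence of zeros $\xi_j$ of $v$ with
\[
P(\xi_j)>\min P\qquad\text{and}\qquad P(\xi_j)\to\min P\,.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The first statement follows from Lemma \ref{l:min} and Proposition
\ref{p:sink}.

We normalize $\min P=0$. Then $H\ge|u|^2\ge0$. The function $H$ has a
zero by (1), and it does not vanish identically. Thus the level set
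$\{H=\varepsilon\}$ is nonempty for every small $\varepsilon>0$. It is
compact and invariant under the flow of $v$. Let $\xi$ be a point of
this level set at which the restriction of $f$ is maximal. Then
$|v|^2=df(v)=0$ at $\xi$, and
\[
f(\xi)^2+2P(\xi)=\varepsilon\,.
\]
If $P(\xi)=0$, then $f(\xi)\neq0$ and $u$ is constant by Proposition
\ref{p:sink}. Hence $0<P(\xi)\le\varepsilon/2$, which proves (2).
\end{proof}

\section{The profile of an axisymmetric flow}

We turn to axisymmetric flows of degree $0<s<2$ and put
\[
n=s+2\,.
\]
Following \cite{shvydkoy} and \cite{abe}, we reduce the Euler equations
to an ordinary differential equation for the stream function. We then
treat the flows whose stream function has a zero off the axis.

Write $u=u_\rho e_\rho+u_\varphi e_\varphi+u_ze_z$. The derivative
$p_\varphi$ does not depend on $\varphi$ and has mean zero over each
circle, so that $p$ is a function of $(\rho,z)$. On the half plane
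$\rho>0$ the $1$--form $\rho u_z\,d\rho-\rho u_\rho\,dz$ is closed and
homogeneous of degree $n$. It is therefore the differential of the $C^2$
function
\begin{equation}\label{eq:Psi}
\Psi=\frac{\rho}{n}\,(\rho u_z-zu_\rho)\,.
\end{equation}

\begin{definition}
Let $\tau=z/\rho$. The \emph{profile} $y\in C^2(\R)$ and the
\emph{swirl} $g\in C^1(\R)$ of $u$ are given by
\[
\Psi=\rho^ny(\tau),\qquad u_\varphi=\rho^sg(\tau)\,.
\]
\end{definition}

We also use the variable $t$ with $\tau=\sinh t$, and abbreviate
$T=\tanh t$. A prime denotes the derivative with respect to $\tau$, and
a dot the derivative with respect to $t$.

The horizontal part of $u$ is $C^1$ and vanishes on the axis. Hence
$u_\rho$ and $u_\varphi$ are $O(\rho)$ on the planes $z=\pm1$, and
$\Psi=O(\rho^2)$ there. Equivalently,
\begin{equation}\label{eq:growth}
y=O(|\tau|^s),\qquad g=O(|\tau|^{s-1})
\qquad\text{as }\tau\to\pm\infty\,.
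\end{equation}

\begin{lemma}\label{l:ode}
On an interval where $y>0$ there are constants $a,b\in\R$ such that
$g=b\,y^{(s+1)/n}$ and
\begin{equation}\label{eq:ode}
\ddot y-(2s+2)T\dot y+F(y)=0\,.
\end{equation}
Here
\[
F(y)=ns\,y-A\,y^{(s-2)/n}+B\,y^{s/n},\qquad
A=\frac{2s}{n}a,\quad B=\frac{s+1}{n}b^2\,.
\]
\end{lemma}

\begin{proof}
The functions $\Pi=p+\frac12|u|^2$ and $\Gamma=\rho u_\varphi$ are first
integrals of $u$, and so is $\Psi$. The quotients $\Pi/\Psi^{2s/n}$ and
$\Gamma/\Psi^{(s+1)/n}$ are thus constant along the flow. They are also
constant along rays. By \eqref{eq:Psi}, the field $(u_\rho,u_z)$ is
transverse to the rays where $\Psi\neq0$. Therefore
\[
\Pi=a\Psi^{2s/n},\qquad \Gamma=b\Psi^{(s+1)/n}\,.
\]

The $\varphi$--component of $\curl u$ is $-L\Psi/\rho$, where
$L\Psi=\Psi_{\rho\rho}-\Psi_\rho/\rho+\Psi_{zz}$. The meridional part of
$u\times\curl u=\nabla\Pi$ reads
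\[
\rho^2d\Pi=\Gamma\,d\Gamma+(L\Psi)\,d\Psi\,.
\]
Since $d\Psi\neq0$ where $\Psi\neq0$, we obtain the Grad--Shafranov
equation
\[
L\Psi=\rho^s\big(A\,y^{(s-2)/n}-B\,y^{s/n}\big)\,.
\]
On the other hand,
\[
\rho^{-s}L\Psi=(1+\tau^2)y''-(2s+1)\tau y'+ns\,y
=\ddot y-(2s+2)T\dot y+ns\,y\,.\qedhere
\]
\end{proof}

An interval where $y<0$ is treated by passing to $-u$. We will also use
\eqref{eq:ode} in the form
\begin{equation}\label{eq:div}
\frac{d}{dt}(w\dot y)=-wF(y),\qquad w=(\cosh t)^{-2s-2}\,.
\end{equation}

\begin{prop}\label{p:zeros}
If the profile vanishes identically, then $u$ is columnar. If it has a
zero but does not vanish identically, then $u$ is irrotational.
\end{prop}

\begin{proof}
If $y=0$, then $u_\rho=u_z=0$, and \eqref{eq:euler} gives $p_z=0$ and
$p_\rho=u_\varphi^2/\rho$. Thus $g^2$ is constant, and so is $g$.

In the second case, let $I$ be a component of $\{y\neq0\}$. It has a
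finite endpoint $t_0$, and we may assume that $y>0$ on $I$. Since $y$ is
$C^2$, equation \eqref{eq:ode} shows that $F(y)$ stays bounded as
$t\to t_0$. The exponent $(s-2)/n$ is negative, so that $A=0$.

Now $F(y)>0$ on $I$, and $w\dot y$ is strictly decreasing there by
\eqref{eq:div}. If $t_0$ is the left endpoint, then $\dot y$ is positive
somewhere in $I$, and hence $\dot y(t_0)>0$. Similarly, $\dot y(t_0)<0$
if $t_0$ is the right endpoint. So $t_0$ is a simple zero of $y$. As
$(s+1)/n<1$, the function $g=b\,y^{(s+1)/n}$ can be $C^1$ at $t_0$ only
if $b=0$.

We have shown that $g=0$ and
\begin{equation}\label{eq:linear}
\ddot y-(2s+2)T\dot y+ns\,y=0
\end{equation}
on every component of $\{y\neq0\}$. Equation \eqref{eq:linear} extends
by continuity to the closure of this set, and holds trivially outside
the closure. Hence $y$ is a nonzero solution of \eqref{eq:linear} on
$\R$, and its zeros are isolated. Thus $g=0$ and $L\Psi=0$ everywhere,
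which means that $\curl u=0$.
\end{proof}

\section{Positive profiles}

It remains to study solutions of \eqref{eq:ode} which are positive on
the whole line. We show that a nonconstant one grows at least like
$|\tau|^s$ at both ends. Without swirl, it grows faster than this at one
of them. Note that \eqref{eq:ode} is invariant under $t\mapsto-t$.

\begin{lemma}\label{l:lower}
Let $y$ be a positive nonconstant solution of \eqref{eq:ode} on $\R$.
Then $A>0$, and there is $c>0$ such that $y\ge c|\tau|^s$ for large
$|\tau|$.
\end{lemma}

\begin{proof}
Suppose that $A\le0$. Then $w\dot y$ is strictly decreasing by
\eqref{eq:div}. If it is negative somewhere, then $y\to-\infty$ as
$t\to\infty$. If it is positive somewhere, then $y\to-\infty$ as
$t\to-\infty$. Both are impossible, so $A>0$.

From
\[
F(y)=y^{(s-2)/n}\big(ns\,y^{4/n}+B\,y^{2/n}-A\big)
\]
we see that $F$ has exactly one positive zero $y_*$. The primitive
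\[
G(y)=\frac{ns}{2}y^2-a\,y^{2s/n}+\frac{b^2}{2}y^{(2s+2)/n}
\]
of $F$ has a strict global minimum at $y_*$ and is negative on
$(0,y_*]$. The energy $E=\frac12\dot y^2+G(y)$ satisfies
\[
\dot E=(2s+2)T\dot y^2\,,
\]
so it is nondecreasing for $t\ge0$.

We first show that $y-y_*$ has only finitely many zeros in $t\ge1$.
Since $y$ is not constant, $\eta=E(1)-G(y_*)$ is positive. Choose
$\delta\in(0,y_*)$ with $G\le G(y_*)+\eta/2$ on
$[y_*-\delta,y_*+\delta]$. For $t\ge1$ we have $\dot y^2\ge\eta$ whenever
$y$ lies in this interval. Thus $y$ crosses the interval monotonically,
and each complete crossing raises $E$ by at least
$(2s+2)(\tanh1)\,2\delta\sqrt\eta$. If there were infinitely many zeros,
$y$ would at some time pass $y_*$ downwards with $E=E_1>0$. From then on
$\dot y\le-\sqrt{2E_1}$, because $G<0$ on $(0,y_*]$. So $y$ would reach
zero, a contradiction.

Hence $\phi=y-y_*$ has a fixed sign for large $t$. The function
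$F(y)-ns\,y$ is increasing in $y$, so that $F(y)=k\phi$ with a function
$k\ge ns$. For large $t$, the positive function $\chi=e^{-st}|\phi|$
satisfies
\[
\ddot\chi-\big((2s+2)T-2s\big)\dot\chi
=-\big(k+s^2-2s(s+1)T\big)\chi\le0\,,
\]
where we used $ns+s^2=2s(s+1)$. The coefficient $(2s+2)T-2s$ is positive
for large $t$. If $\dot\chi$ were negative at such a time, it would
decrease from then on, and $\chi$ would become negative. Therefore
$\chi$ is eventually nondecreasing, and $|\phi|\ge ce^{st}$ for some
$c>0$. Since $y$ is positive, this gives the assertion as $t\to\infty$.
The other end follows by reflection.
\end{proof}

In the absence of swirl we improve the exponent from $s$ to $n/2$. To do
so, we show simultaneously that $y^{2/n}$ is convex in $t$ and that
$y^{4/n}$ is convex in $\tau^2$.

\begin{lemma}\label{l:convex}
Let $y$ be a positive nonconstant solution of \eqref{eq:ode} on $\R$
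with $B=0$. If $y$ has a local minimum at some $t_0\ge0$, then there is
$c>0$ such that $y\ge c\tau^{n/2}$ for large $\tau$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:lower} we have $A>0$. Multiplying $y$ by a constant, we
may assume that $A=ns$. Then $U=y^{2/n}$ solves
\begin{equation}\label{eq:U}
\ddot U=(2s+2)T\dot U-\frac s2\,\frac{\dot U^2}{U}
-2s\Big(U-\frac1U\Big)\,,
\end{equation}
and $Y=U^2$ solves
\[
(1+\tau^2)Y''=(2s+1)\tau Y'-4s(Y-1)+(2-s)\dot U^2\,.
\]
We differentiate the last equation and put $W=\tau Y''-Y'$. Since
$W'=\tau Y'''$, we obtain
\begin{equation}\label{eq:W}
(1+\tau^2)W'=(2s-1)\tau W+(2-s)\,\tau\,(\dot U^2)'\,.
\end{equation}

At $t_0$ we have $\dot U=0$ and $\ddot U\ge0$. If $\ddot U(t_0)$ were
zero, then $U(t_0)=1$ by \eqref{eq:U}, and $U$ would be constant. Hence
$\ddot U(t_0)>0$. Moreover $W(t_0)\ge0$, because $t_0\ge0$.

Suppose that $\ddot U$ has a first zero $t_1>t_0$. On $(t_0,t_1]$ the
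function $\dot U$ is positive and increasing. As $s<2$, the last term in
\eqref{eq:W} is nonnegative there, and so $W\ge0$ on $[t_0,t_1]$. At
$t_1$ we have $(1+\tau^2)U''=-\tau U'$, which gives
\[
W=2UU'\Big(T\frac{\dot U}{U}-1-T^2\Big)\,.
\]
Therefore
\begin{equation}\label{eq:slope}
T\frac{\dot U}{U}\ge1+T^2\qquad\text{at }t_1\,.
\end{equation}

Next we differentiate \eqref{eq:U} and evaluate at $t_1$:
\[
\frac{\dddot U}{\dot U}
=(2s+2)(1-T^2)+\frac s2\,\frac{\dot U^2}{U^2}-2s-\frac{2s}{U^2}\,.
\]
Equation \eqref{eq:U} itself shows that, at $t_1$,
\[
\frac s2\,\frac{\dot U^2}{U^2}
=(2s+2)T\frac{\dot U}{U}-2s+\frac{2s}{U^2}\,.
\]
Combining these two identities with \eqref{eq:slope}, we find
\[
\frac{\dddot U}{\dot U}
=(2s+2)\Big(1-T^2+T\frac{\dot U}{U}\Big)-4s\ge4\,.
\]
But $\dddot U(t_1)\le0$, since $\ddot U$ is positive on $[t_0,t_1)$ and
vanishes at $t_1$. This is a contradiction.

Thus $\ddot U>0$ on $[t_0,\infty)$, and \eqref{eq:W} gives $W\ge0$ on
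this half line. Since $(Y'/\tau)'=W/\tau^2$, the positive function
$Y'/\tau$ is nondecreasing for $t>t_0$. Hence $Y=y^{4/n}$ is bounded
below by a positive multiple of $\tau^2$ for large $\tau$.
\end{proof}

\begin{cor}\label{c:constant}
If the profile of an axisymmetric flow of degree $0<s<2$ has no zeros,
then the flow is columnar.
\end{cor}

\begin{proof}
We may assume that $y>0$, so that Lemma \ref{l:ode} applies on $\R$. If
$y$ is constant, then so is $g$, and $u$ is columnar.

Suppose that $y$ is not constant. By Lemma \ref{l:lower}, the swirl
satisfies
\[
|g|\ge c\,|b|\,|\tau|^{s(s+1)/n}
\]
for large $|\tau|$ and some $c>0$. Since $s(s+1)-n(s-1)=2$, the exponent
exceeds $s-1$, and \eqref{eq:growth} forces $b=0$. Lemma \ref{l:lower}
also shows that $y$ has a global minimum at some $t_0$. Reflecting in
the plane $z=0$ if necessary, we may assume that $t_0\ge0$. Then
$y\ge c\tau^{n/2}$ for large $\tau$ by Lemma \ref{l:convex}. This
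contradicts \eqref{eq:growth}, because $n/2>s$.
\end{proof}

\section{Homogeneous flows of degree less than two}

We now collect the results of the previous sections, beginning with
degree zero.

\begin{theorem}\label{t:conical}
Let $u\in C^1(\R^3\setminus\{0\},\R^3)$ be a steady Euler flow which is
homogeneous of degree zero. Then $u$ is constant if one of the following
conditions holds:
\begin{enumerate}
\item $u$ has no zeros;
\item $u(\xi)\times\xi=0$ for only finitely many $\xi\in S^2$;
\item $u$ is real analytic on $\R^3\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $u$ is not constant. By Proposition \ref{p:accumulate}, the
field $u$ has a zero, and $P$ takes infinitely many values on the zero
set of $v$. This excludes (1) and (2).

Since $\nabla P=-Mv$, these values are critical values of $P$. The same
equation shows that $P$ is real analytic if $u$ is. But a real analytic
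function has only finitely many critical values on a compact set
\cite{soucek}, which excludes (3).
\end{proof}

\begin{rem}
The shear flows in Examples \ref{ex:flows}(4) show that regularity on
the whole sphere is needed: the theorem fails if two singular rays are
allowed.
\end{rem}

We end with the classification in the axisymmetric case.

\begin{theorem}\label{t:axi}
Let $u\in C^1(\R^3\setminus\{0\},\R^3)$ be an axisymmetric steady Euler
flow, with or without swirl, which is homogeneous of degree $0<s<2$.
\begin{enumerate}
\item If $0<s<1$, then $u=0$.
\item If $s=1$, then $u$ is a multiple of the rigid rotation
$\rho e_\varphi$ or of the linear strain $\rho e_\rho-2ze_z$.
\item If $1<s<2$, then
\[
u=\rho^s(\beta e_z+\gamma e_\varphi),\qquad \beta,\gamma\in\R\,.
\]
In particular, $u$ is locally of class $C^{1,s-1}$, and unless $u=0$ it
is not of class $C^{1,\sigma}$ near the axis for any $\sigma>s-1$.
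\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{p:zeros} and Corollary \ref{c:constant}, the flow is
irrotational or columnar. The list now follows from Examples
\ref{ex:flows}(1) and (2). For $1<s<2$, a columnar flow vanishes on the
axis together with its derivative, and $|u|$ is a constant multiple of
$\rho^s$. This gives the statement on regularity.
\end{proof}

\begin{rem}
The range of degrees cannot be enlarged upwards. Examples
\ref{ex:flows}(3) gives a smooth flow of degree $2$ which is neither
columnar nor irrotational.
\end{rem}

\end{document}
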